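\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,url}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\psum}{\sideset{}{'}\sum}
\numberwithin{equation}{section}
\allowdisplaybreaks
\title{Sums of a Real Number of Squares: Signs and Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the real exponents $\alpha>0$ for which the power $\theta^\alpha$ of
Jacobi's theta function has nonnegative coefficients. We prove that the only such
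exponents up to $4$ are the integers, that no exponent slightly larger than $4$
has this property, and that every exponent $\alpha\ge5$ has it. Thus Lagrange's
four-square theorem does not extend to all real $\alpha\ge4$, and the least
integer from which it does extend is $5$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

\subsection{Motivation}
For a positive integer $\alpha$, let $r_\alpha(n)$ be the number of ways to write
$n$ as an ordered sum of $\alpha$ squares of integers. For example, $r_3(7)=0$ and
$r_4(7)=64$. These numbers are generated by
\begin{equation}\label{gen}
\sum_{n\ge0}r_\alpha(n)q^n=(1+2q+2q^4+2q^9+\cdots)^\alpha,
\end{equation}
and Lagrange's theorem says that they are all positive once $\alpha\ge4$.

The right-hand side of \eqref{gen} makes sense for every real $\alpha$, and it
defines $r_\alpha(n)$ as a polynomial in $\alpha$ of degree $n$. At $\alpha=-1$
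these polynomials count overpartitions, up to the sign $(-1)^n$. For $\alpha>0$
the series is a modular form of real weight. Knopp \cite{Knopp} studied its
coefficients for small $\alpha$. It is also used as the theta series of the cubic
lattice in non-integral dimension, for instance in the summation formula of
Johnson-McDaniel \cite{JM} and in the work of Trav\v{e}nec and \v{S}amaj \cite{TS}
on Epstein zeta functions. For the coefficients to be read as numbers of points on
spheres they must at least be nonnegative, so one is led to ask for the set
\[
\W:=\{\alpha>0:\ r_\alpha(n)\ge0\ \text{for all } n\ge0\}.
\]
This set is closed in $(0,\infty)$, it is stable under addition, and it contains
the positive integers.

Sets of admissible powers are familiar in probability as J{\o}rgensen sets
\cite{Jor}. In the two best known examples, Gindikin's theorem on Riesz
distributions \cite{Gin} and the theorem of FitzGerald and Horn on entrywise
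powers of matrices \cite{FH}, the answer consists, in the natural normalization,
of the first few integers and a half-line starting at an integer. Together with
Lagrange's theorem, this suggests that $\W=\{1,2,3\}\cup[4,\infty)$.

Signs of the coefficients of real powers of modular products have been studied by
Schlosser and Zhou \cite{SZ} and by Padhi \cite{Padhi}. There the coefficients grow
exponentially, and a few roots of unity decide their signs. Padhi shows that an
expected pattern can fail near an exponent at which the leading amplitude
vanishes. For \eqref{gen} the growth is polynomial, and infinitely many roots of
unity contribute to the same order. Jenkins and Rouse \cite{JR} studied holomorphic
modular forms of integral weight with nonnegative coefficients, but we know of no
earlier work on $\W$, nor of a published conjecture about it. Two facts are easy.
The first few coefficients exclude the non-integers below $3$
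(Example~\ref{small}), and the triangle inequality in Hardy's singular series
gives positivity for $\alpha\ge5.4$.

In this paper we determine $\W$ on $(0,4]$ and on $[5,\infty)$, and we show that
the guess above is false because $4$ is an isolated point of $\W$. We fix notation
and state the results in the remainder of this section.
Section~\ref{Strategy} explains the method and collects the tools.
Section~\ref{Four} treats the exponents just above $4$. The inequalities for
$\alpha<4$ and for $\alpha\ge5$ are proved in Section~\ref{Ineq}.

\subsection{Notation and preliminaries}
Let $\tau$ lie in the upper half-plane, and put $q=e^{\pi i\tau}$ and
$\theta(\tau)=\sum_{m\in\Z}q^{m^2}$. The product
$\theta(\tau+1)=\prod_{n\ge1}(1-q^n)/(1+q^n)$ shows that $\theta$ has no zeros,
and gives the branch
\begin{equation}\label{log}
\log\theta(\tau)=2\sum_{m\ \mathrm{odd}}\frac{q^m}{m(1+q^m)}
=:\sum_{m\ge1}\ell(m)q^m,
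\qquad
\ell(m)=2(-1)^{m-1}\sum_{\substack{d\mid m\\ d\ \mathrm{odd}}}\frac1d .
\end{equation}
We set $\theta^\alpha=\exp(\alpha\log\theta)$ and write $k=\alpha/2$ throughout.
The principal logarithm is denoted by $\Log$.

Rational numbers are written $x=h/c$ in lowest terms, with $c>0$. Let $X$ be the
set of those for which $h+c$ is odd. The \emph{Hardy sum} $s:X\to\Z$ is determined
by the rules
\begin{equation}\label{rules}
s(0)=0,\qquad s(x+2)=s(x),\qquad s(-x)=-s(x),\qquad s(x)+s(1/x)=1\quad(x>0).
\end{equation}
These sums come from Berndt's transformation formula for $\log\theta$
\cite{Berndt}; the consistency of the rules is reproved in Lemma~\ref{cusp}. By
induction on $c$ we have $s(h/c)\equiv c-1\pmod2$. Put
\[
w_\alpha(x):=\begin{cases}c^{-k}e^{\pi i\alpha s(x)/4}&\text{if }x\in X,\\
0&\text{if }x\in\Q\setminus X.\end{cases}
\]

For $M\ge1$ let $G_M=\frac2M\Z/2\Z$. We define the finite sums and, for
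$\alpha>4$, the singular series
\[
A_\alpha(b,M):=\sum_{x\in G_M}w_\alpha(x)e^{-\pi ibx},\qquad
S_\alpha(n):=\sum_{x\in\Q/2\Z}w_\alpha(x)e^{-\pi inx}.
\]
For $c\ge2$, let $\sum'_h$ run over the $h$ with $0<h<c$, $(h,c)=1$ and $h+c$ odd,
and put
\[
T_c(\alpha,n):=2c^{-k}\psum_h\cos\Big(\frac{\pi\alpha s(h/c)}4-\frac{\pi nh}c\Big).
\]
Pairing $x$ with $-x$ gives $S_\alpha(n)=1+\sum_{c\ge2}T_c(\alpha,n)$ and, for even
$M$,
\begin{equation}\label{AT}
A_\alpha(b,M)=1+\sum_{c\mid \frac M2,\ c\ge2}T_c(\alpha,b).
\end{equation}
Modulo $2$, the set $X$ has $\varphi(c)$ elements of denominator $c$ if $c$ is
odd, and $2\varphi(c)$ if $c$ is even. Hence the singular series converges
absolutely for $k>2$, with
\begin{equation}\label{mu}
\mu(k):=\sum_{x\in\Q/2\Z}|w_\alpha(x)|=\frac{\zeta(k-1)}{(1-2^{-k})\zeta(k)}.
\end{equation}

\subsection{Statement of results}
Our first result concerns the exponents below $4$.

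\begin{Thm}\label{below}
If $0<\alpha<4$ and $\alpha$ is not an integer, then $r_\alpha(n)<0$ for some $n$.
\end{Thm}

\begin{exa}\label{small}
We have $r_\alpha(2)=4\binom\alpha2$, $r_\alpha(3)=8\binom\alpha3$ and
\[
r_\alpha(7)=64\binom\alpha4\Big(1+\frac{(\alpha-4)(\alpha-5)(\alpha-6)}{105}\Big).
\]
These are negative on $(0,1)$, $(1,2)$ and $(2,3)$ respectively, and all three are
positive on $(3,4)$. The content of Theorem~\ref{below} is this last interval.
\end{exa}

Negative coefficients also occur immediately after $4$, and they fill a whole
arithmetic progression.

\begin{Thm}\label{above}
There is a $\delta>0$ with the following property. For each
$\alpha\in(4,4+\delta)$ there are integers $b$ and $M\ge1$, and a constant
$\kappa>0$, such that
\[
r_\alpha(n)\le-\kappa\,n^{\alpha/2-1}\qquad\text{for all positive }n\equiv b\pmod M .
\]
\end{Thm}

One more square removes the obstruction.

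\begin{Thm}\label{five}
There is a $\delta'>0$ such that $r_\alpha(n)>0$ for all real $\alpha\ge5-\delta'$
and all $n\ge0$.
\end{Thm}

Since $\W$ is closed and each $r_\alpha(n)$ is continuous in $\alpha$, the three
theorems have the following immediate consequence.

\begin{Cor}
The points $1,2,3,4$ are isolated in $\W$, and the smallest non-integer in $\W$
lies strictly between $4$ and $5$. The least integer $N$ with
$[N,\infty)\subset\W$ is $5$. The supremum of the real zeros of the polynomials
$\alpha\mapsto r_\alpha(n)$, $n\ge1$, also lies strictly between $4$ and $5$.
\end{Cor}

\begin{rem}
Every $r_4(n)$ is positive, so the index of the first negative coefficient tends
to infinity as $\alpha\to4$. No fixed set of coefficients can therefore prove
Theorem~\ref{below} or Theorem~\ref{above}.
\end{rem}

\begin{rem}
These results do not determine $\W$ completely. We do not locate the smallest
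non-integer in $\W$ more precisely, and we do not know whether $\W\cap(4,5]$ is an
interval. We have not made $\delta$ and $\delta'$ explicit.
\end{rem}

\section{Strategy of the proof}\label{Strategy}
The mean of the coefficients along an arithmetic progression is governed by the
behaviour of $\theta^\alpha$ at finitely many cusps, and a negative mean forces
negative coefficients. At $\alpha=4$ the means over the multiples of $2^a$ tend to
$0$ as $a\to\infty$, which reflects the fact that $r_4(2^a)=24$ for $a\ge1$. We
study how this zero moves with $\alpha$. Over all multiples of $2^a$ the limiting
mean becomes negative to the left of $4$. If we add the condition
$n\equiv2\pmod{15}$, the Hardy sums reverse the sign of the derivative, and the
mean becomes negative to the right of $4$. Positivity is proved from the full
singular series, by comparison with the case of five squares.

\subsection{Behaviour at the cusps}
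The transformation law of $\theta$ takes the form
\begin{equation}\label{inv}
\log\theta(-1/\tau)=\log\theta(\tau)+\tfrac12\Log(-i\tau),
\end{equation}
since both sides are real on the imaginary axis. For real $x\ne0$, put $x'=-1/x$
and $\tau'=-1/\tau$. Then
\begin{equation}\label{branch}
\Log(-i(\tau'-x'))=\Log(-i(\tau-x))-\Log(ix)-\Log(-i\tau).
\end{equation}
Indeed, the two sides differ by a constant multiple of $2\pi i$, and their
imaginary parts have the same limit as $\tau\to i\infty$.

\begin{Lem}\label{cusp}
If $x=h/c\in X$ and $\tau\to x$ nontangentially, then
\begin{equation}\label{limit}
\log\theta(\tau)+\tfrac12\Log(-i(\tau-x))\longrightarrow
-\tfrac12\log c+\tfrac{\pi i}4s(x).
\end{equation}
For every $x\in\Q$ and $\alpha>0$ we have
$y^k\theta(x+iy)^\alpha\to w_\alpha(x)$ as $y\to0^+$.
\end{Lem}

\begin{proof}
At $x=0$ the limit in \eqref{limit} is $0$, by \eqref{inv}. It does not change
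under $x\mapsto x+2$, and it is conjugated under $x\mapsto-x$. By \eqref{inv} and
\eqref{branch}, if it exists at $x\ne0$, then it exists at $-1/x$ and is obtained
by adding
\[
-\tfrac12\Log(ix)=-\tfrac12\log|x|-\tfrac{\pi i}4\sgn x.
\]
The denominator of $-1/x$ is $c|x|$. Any $x\in X$ is brought to $0$ by repeatedly
translating into $(-1,1)$ and inverting, because each inversion lowers the
denominator. So the limit exists on $X$ and has the stated form, with a function
$s$ satisfying \eqref{rules}.

This also proves the second assertion for $x\in X$. In general, if $x$ has order
$d$ in $\Q/2\Z$, then splitting $\theta$ into residue classes modulo $d$ gives
\begin{equation}\label{gauss}
\lim_{y\to0^+}y^{1/2}\theta(x+iy)=\frac1d\sum_{m\bmod d}e^{\pi ixm^2}.
\end{equation}
If $x\notin X$, then $d\equiv2\pmod4$ and this Gauss sum vanishes.
\end{proof}

In particular, $w_1(x)$ is the normalized Gauss sum in \eqref{gauss}. The order
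$d$ of $x\in X$ is $c$ for odd $c$ and $2c$ for even $c$. Therefore
\begin{equation}\label{w4}
w_4(x)=d^{-2},\quad 0,\quad -4d^{-2}\qquad\text{for}\quad
d\text{ odd},\quad d\equiv2\ (\mathrm{mod}\ 4),\quad 4\mid d
\end{equation}
respectively. This is a multiplicative function of $d$.

\begin{Lem}\label{test}
If $A_\alpha(b,M)<0$, then $r_\alpha(n)<0$ for infinitely many
$n\equiv b\pmod M$.
\end{Lem}

\begin{proof}
By orthogonality and Lemma~\ref{cusp},
\[
My^k\sum_{n\equiv b\ (M)}r_\alpha(n)e^{-\pi ny}
=\sum_{x\in G_M}e^{-\pi ibx}y^k\theta(x+iy)^\alpha\longrightarrow A_\alpha(b,M)
\]
as $y\to0^+$. Hence the sum over $n$ tends to $-\infty$.
\end{proof}

\subsection{Hardy sums}
The rules \eqref{rules} give the following values. In each row, $h$ runs in
increasing order over the range of $\sum'_h$.
\begin{equation}\label{table}
\begin{array}{r|l@{\qquad}r|l}
c&s(h/c)&c&s(h/c)\\ \hline
2&1&9&0,0,8\\
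3&2&10&1,3,3,9\\
4&1,3&11&2,-2,2,2,10\\
5&0,4&12&1,1,3,11\\
6&1,5&16&1,3,5,-1,1,3,5,15\\
7&2,2,6&24&1,-3,3,-1,1,5,3,23\\
8&1,-1,1,7&32&1,-1,1,-1,1,-9,1,-1,1,7,1,-1,1,7,9,31
\end{array}
\end{equation}
For large denominators we use bounds on average. Part (i) of the next lemma is
due to Berndt and Goldberg \cite{BG}.

\begin{Lem}\label{hardy}
Let $h/c\in X$ with $c\ge2$.
\begin{enumerate}[{\rm(i)}]
\item We have
$\displaystyle s(h/c)=\frac1c\sum_{\substack{0<j<2c\\ j\ \mathrm{odd}}}
\tan\frac{\pi hj}{2c}\cot\frac{\pi j}{2c}$.
\item If $c\ge64$ is a power of $2$, then
$\displaystyle\frac2c\psum_h|s(h/c)|\le\frac4{\pi^2}(\log c+0.856)^2$.
\item If the odd part of $c$ divides $15$, then $\sum'_h|s(h/c)|\ll c\log^2c$.
\end{enumerate}
\end{Lem}

\begin{proof}
For odd $j$ we have $hj\not\equiv c\pmod{2c}$, so $z_j=e^{\pi ihj/c}\ne-1$. The
function $g_j(v)=\IM\big(z_je^{-v}/(1+z_je^{-v})\big)$ is therefore continuous and
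of bounded variation on $[0,\infty)$. It satisfies $g_{-j}=-g_j$ and
$g_j(0)=\frac12\tan\frac{\pi hj}{2c}$. By \eqref{log},
\[
\IM\log\theta(h/c+iy)=\sum_{\substack{0<j<2c\\ j\ \mathrm{odd}}}\ \sum_{m\ge1}
\frac{\one_{m\equiv j\ (2c)}-\one_{m\equiv-j\ (2c)}}m\,g_j(\pi my).
\]
By partial summation, the inner sum tends to
$g_j(0)\frac\pi{2c}\cot\frac{\pi j}{2c}$ as $y\to0^+$. Comparison with
\eqref{limit} gives (i).

If $c$ is a power of $2$, then $hj$ runs through the odd residues modulo $2c$ when
$h$ does. Averaging (i) over these $h$ bounds the left-hand side of (ii) by
$\sigma^2$, where
\[
\sigma=\frac2c\sum_{\substack{0<j<c\\ j\ \mathrm{odd}}}\cot\frac{\pi j}{2c}
\le\frac2c\Big(\frac{2c}\pi+\frac12\int_2^c\cot\frac{\pi v}{2c}\,dv\Big)
=\frac2\pi\Big(2-\log\sin\frac\pi c\Big).
\]
Here we used the convexity of the cotangent on $(0,\pi/2]$. For $c\ge64$ the last
bracket is less than $\log c+0.856$.

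In case (iii), multiplication by an odd $j$ is at most $15$-to-one on $\Z/2c\Z$.
Thus $\sum'_h|\tan\frac{\pi hj}{2c}|\ll c\log c$ uniformly in $j$, and the bound
follows from (i).
\end{proof}

\subsection{The singular series}
The following formula is Hardy's \cite{Hardy} when $\alpha$ is an integer. His
argument is known to work in real weight, and we include it in order to fix the
branches.

\begin{Lem}\label{exact}
If $4<\alpha<8$ and $n\ge1$, then
$\displaystyle r_\alpha(n)=\frac{\pi^k}{\Gamma(k)}\,n^{k-1}S_\alpha(n)$.
\end{Lem}

\begin{proof}
By \eqref{mu}, the series
\[
E(\tau)=1+\sum_{x\in X}w_\alpha(x)(-i(\tau-x))^{-k}
\]
converges locally uniformly, has period $2$, and is $O(1+(\IM\tau)^{-k})$.
Lipschitz's summation formula, applied to each class modulo $2$, gives
\[
E(\tau)=1+\frac{\pi^k}{\Gamma(k)}\sum_{n\ge1}n^{k-1}S_\alpha(n)q^n .
\]
By \eqref{rules} we have $w_\alpha(-1/x)=(ix)^{-k}w_\alpha(x)$ for $x\neq0$. With
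\eqref{branch} this yields $E(-1/\tau)=(-i\tau)^kE(\tau)$; the constant term and
the term $x=0$ are interchanged.

Thus $f=E/\theta^\alpha$ is holomorphic and invariant under the theta group, whose
two cusps are $\infty$ and $1$. It tends to $1$ at $\infty$. The function
$f(1-1/\tau)$ has period $1$, and
$\theta(1-1/\tau)\sim2\sqrt{-i\tau}\,e^{\pi i\tau/4}$ as $\IM\tau\to\infty$. Since
$\alpha<8$, it follows that $f(1-1/\tau)=o(e^{2\pi\IM\tau})$. So $f$ is
holomorphic at the cusp $1$ as well, and it is identically $1$.
\end{proof}

\section{Asymptotics near $\alpha=4$}\label{Four}

\begin{proof}[Proof of Theorem~\ref{above}]
For $a\ge2$ let $M_a=15\cdot2^a$, and choose $b_a$ with
\[
b_a\equiv0\pmod{2^a},\qquad b_a\equiv2\pmod{15}.
\]
Put $F_a(\alpha)=A_\alpha(b_a,M_a)$. Since $b_{a+1}\equiv b_a\pmod{M_a}$, the
$F_a$ are the partial sums of a single series, taken over the $x\in X/2\Z$ whose
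denominators have odd part dividing $15$. We have
\begin{equation}\label{der}
\frac{\partial}{\partial\alpha}w_\alpha(x)
=\Big(-\frac12\log c+\frac{\pi i}4s(x)\Big)w_\alpha(x).
\end{equation}
By Lemma~\ref{hardy}(iii), this series and its derivative converge uniformly for
$3\le\alpha\le5$. Hence $F=\lim F_a$ is continuously differentiable, and
$F'=\lim F_a'$. We shall show that $F(4)=0$ and $F'(4)<0$.

\subsection{The value at $4$}
Let $\rho(n)=A_4(n,M_a)$. By \eqref{w4} and the evaluation of Ramanujan sums,
$\rho=\rho_2\rho_3\rho_5$, where
\[
\rho_p(n)=1-\frac1{p^2}+\frac{\one_{p\mid n}}p\quad(p=3,5),\qquad
\rho_2(n)=\begin{cases}1&\text{if $n$ is odd},\\
3\cdot2^{-v}&\text{if }2^v\,\|\,n,\ 1\le v<a,\\
2^{1-a}&\text{if }2^a\mid n.\end{cases}
\]
In particular $F_a(4)=\frac{64}{75}2^{1-a}$, and so $F(4)=0$.

\subsection{The contribution of the denominators}
Write $F_a'(4)=U_a+V_a$, according to the two terms in \eqref{der}. The first
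part, $U_a$, is the derivative at $\alpha=4$ of
\[
\sum_{x\in G_{M_a},\ x\in X}(-1)^{c-1}c^{-k}e^{-\pi ib_ax}
=\Big(1-\sum_{j=1}^{a-1}2^{j(1-k)}\Big)(1-3^{-k})(1-5^{-k}).
\]
Since $\sum_{j\ge1}2^{-j}=1$ and $\sum_{j\ge1}j2^{-j}=2$, we obtain
\begin{equation}\label{U}
\lim_{a\to\infty}U_a=\frac{64}{75}\log2 .
\end{equation}

\subsection{The contribution of the Hardy sums}
As $w_4$ is even and $s$ is odd,
\[
V_a=\sum_{x\in G_{M_a},\ x\in X}w_4(x)\,\frac\pi4s(x)\sin(\pi b_ax).
\]
By \eqref{log} and \eqref{limit}, the number $\frac\pi4s(x)$ is the limit of
$\sum_m\ell(m)\sin(\pi mx)e^{-\pi my}$ as $y\to0^+$. Therefore
\[
V_a=\lim_{y\to0^+}\sum_{m\ge1}\ell(m)\,\frac{\rho(b_a-m)-\rho(b_a+m)}2\,e^{-\pi my}.
\]
Here $\rho_2(b_a\pm m)=\rho_2(m)$, and
\[
\rho_3(n)\rho_5(n)=\tfrac{64}{75}+\tfrac8{25}\one_{3\mid n}
+\tfrac8{45}\one_{5\mid n}+\tfrac1{15}\one_{15\mid n}.
\]
For $d\in\{3,5,15\}$ we have
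\[
\frac{\one_{m\equiv2\ (d)}-\one_{m\equiv-2\ (d)}}2
=\frac1{\varphi(d)}\sum_{\chi\bmod d,\ \chi\ \mathrm{odd}}\overline{\chi(2)}\chi(m).
\]
We are thus led to the series
$D_{a,\chi}(z)=\sum_{m\ge1}\ell(m)\rho_2(m)\chi(m)m^{-z}$. With
$\xi=\chi(2)2^{-z}$, formula \eqref{log} gives
\[
D_{a,\chi}(z)=2L(z,\chi)L(z+1,\chi)\Big(1-\frac\xi2\Big)
\bigg((1-\xi)\Big(1-3\sum_{v=1}^{a-1}\frac{\xi^v}{2^v}\Big)-2^{1-a}\xi^a\bigg).
\]
This function is entire and grows polynomially in vertical strips. By Mellin
inversion,
\[
\lim_{y\to0^+}\sum_{m\ge1}\ell(m)\rho_2(m)\chi(m)e^{-\pi my}=D_{a,\chi}(0).
\]
As $a\to\infty$, the product $\overline{\chi(2)}D_{a,\chi}(0)$ tends to
\[
B(\chi):=2\,\overline{\chi(2)}\,(1-\chi(2))(1-2\chi(2))\,L(0,\chi)L(1,\chi).
\]
Consequently, with all sums taken over odd characters,
\begin{equation}\label{V}
\lim_{a\to\infty}V_a=\frac4{25}\sum_{\chi\bmod3}B(\chi)
+\frac2{45}\sum_{\chi\bmod5}B(\chi)+\frac1{120}\sum_{\chi\bmod15}B(\chi).
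\end{equation}

Let $\chi_3$ be the odd character modulo $3$, and let $\psi$ be the character
modulo $5$ with $\psi(2)=i$. The classical values
\[
L(0,\chi_3)=\frac13,\quad L(1,\chi_3)=\frac\pi{3\sqrt3},\quad
L(0,\psi)=\frac{3+i}5,\quad
L(1,\psi)=\frac\pi5\Big(\cot\frac\pi5+i\cot\frac{2\pi}5\Big)
\]
give $B(\chi_3)=-4\pi/(3\sqrt3)$ and $B(\psi)=-4L(1,\psi)$. There are four odd
characters modulo $15$. The primitive one has $\chi(2)=1$ and contributes nothing.
The others are induced by $\chi_3$, $\psi$ and $\overline\psi$. Removing the Euler
factors at $p$ multiplies $B(\chi)$ by $(1-\chi(p))(1-\chi(p)/p)$. This factor is
$\frac{12}5$ for $\chi=\chi_3$ and $p=5$, and it is $\frac{2+4i}3$ for $\chi=\psi$
and $p=3$. Hence \eqref{V} equals
\[
\frac9{50}B(\chi_3)+\RE\Big(\frac{9+2i}{90}B(\psi)\Big).
\]
Adding \eqref{U}, we arrive at
\[
F'(4)=\frac{64}{75}\log2-\frac{2\sqrt3\,\pi}{25}
-\frac{2\pi}{225}\Big(9\cot\frac\pi5-2\cot\frac{2\pi}5\Big)=-0.1716\ldots
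\]

\subsection{Passage to a progression}
It follows that $F<0$ on some interval $(4,4+\delta)$ with $\delta<1$. Fix
$\alpha$ in this interval. Then $F_a(\alpha)<0$ for some $a$, so
Lemmas~\ref{test} and~\ref{exact} provide a $b\ge1$ with $S_\alpha(b)<0$. Choose
$M$ such that
\[
\sum_{x\notin G_M}|w_\alpha(x)|<\tfrac14|S_\alpha(b)|.
\]
For $n\equiv b\pmod M$, the terms with $x\in G_M$ are the same in $S_\alpha(n)$ as
in $S_\alpha(b)$. Thus $S_\alpha(n)\le\frac12S_\alpha(b)$, and Lemma~\ref{exact}
finishes the proof.
\end{proof}

\section{Inequalities below $4$ and above $5$}\label{Ineq}
The proof of Theorem~\ref{below} covers $(3,4)$ by three intervals, one for each
of the next three lemmas. The longer evaluations used in the last two are recorded
in Section~\ref{Comp}. When $\alpha=4-\eta$ we put $u=\pi\eta/4$. The parity of
the Hardy sums then gives
\begin{equation}\label{Tc}
T_c(4-\eta,b)=2(-1)^{c-1}c^{-2+\eta/2}\psum_h\cos\Big(u\,s(h/c)+\frac{\pi bh}c\Big).
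\end{equation}

\begin{Lem}\label{right}
If $3.85\le\alpha<4$, then $A_\alpha(0,2^a)<0$ for all large $a$.
\end{Lem}

\begin{proof}
We have $0<\eta\le0.15$. Let $\mathbb E_j$ denote the mean over the odd $h$ with
$0<h<2^j$, and write $s=s(h/2^j)$. By \eqref{AT} and \eqref{Tc}, the limit of
$A_\alpha(0,2^a)$ is
\[
A=1-\sum_{j\ge1}2^{-j(1-\eta/2)}\,\mathbb E_j\cos(us).
\]
From $1-\cos v\le\min(v^2/2,\,0.725|v|)$ we get
\[
1-\cos(us)\le\eta\min\big(0.0463\,s^2,\ 0.57\,|s|\big).
\]
Hence $\mathbb E_j(1-\cos us)\le\lambda_j\eta$ where, by \eqref{table} and
Lemma~\ref{hardy}(ii), we may take
\begin{gather*}
\lambda_1=0.0463,\quad\lambda_2=0.2315,\quad\lambda_3=0.6019,\quad
\lambda_4=1.4797,\quad\lambda_5=1.8886,\\
\lambda_j=0.57\cdot\frac4{\pi^2}\,(j\log2+0.856)^2\qquad(j\ge6).
\end{gather*}
Using $e^v-1\ge v+v^2/2$ for $v\ge0$, together with $\sum j2^{-j}=2$ and
$\sum j^22^{-j}=6$, we also have
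\[
\sum_{j\ge1}2^{-j(1-\eta/2)}-1\ge\eta\log2+0.36\,\eta^2 .
\]
It follows that
\begin{equation}\label{concave}
-\frac A\eta\ge\log2+0.36\,\eta-\sum_{j\ge1}\lambda_j2^{-j(1-\eta/2)} .
\end{equation}
The right-hand side is concave in $\eta$, so it suffices to check that it is
positive at the two endpoints. The sum over $j\ge6$ is a combination of geometric
series and their derivatives. At $\eta=0$, the parts $j\le5$ and $j\ge6$ are less
than $0.308$ and $0.243$, while $\log2>0.693$. At $\eta=0.15$ they are less than
$0.368$ and $0.361$, while $\log2+0.054>0.747$. So \eqref{concave} is positive
throughout, and $A<0$.
\end{proof}

\begin{Lem}\label{middle}
If $3.25\le\alpha\le3.85$, then $A_\alpha(16,48)<0$.
\end{Lem}

\begin{proof}
Let $f(\eta)=A_{4-\eta}(16,48)$ for $0.15\le\eta\le0.75$. Differentiating
\eqref{Tc} twice and using \eqref{table}, we find
\[
|f''(\eta)|\le\sum_{c\mid24,\ c\ge2}2c^{-13/8}\psum_h
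\Big(\frac{\log^2c}4+\frac{\pi^2s(h/c)^2}{16}\Big)<15 .
\]
Suppose that $f(\eta_0)\le-p_0^2$ and $f(\eta_1)\le-p_1^2$, with $p_0,p_1>0$ and
$\eta_0<\eta_1$. For $0<t<1$ we then have
\[
f\big((1-t)\eta_0+t\eta_1\big)\le
t(1-t)\Big(\frac{15}2(\eta_1-\eta_0)^2-\frac{p_0^2}t-\frac{p_1^2}{1-t}\Big).
\]
Since $p_0^2/t+p_1^2/(1-t)\ge(p_0+p_1)^2$, this is negative as soon as
$p_0+p_1>2.74(\eta_1-\eta_0)$. By \eqref{values}, at the points
\[
\eta=0.15,\ 0.25,\ 0.40,\ 0.60,\ 0.75\qquad\text{we may take}\qquad
p=0.08,\ 0.25,\ 0.38,\ 0.36,\ 0.22 .
\]
The condition holds on each of the four subintervals.
\end{proof}

\begin{Lem}\label{left}
If $3<\alpha\le3.25$, then $r_\alpha(28)<0$.
\end{Lem}

\begin{proof}
Let $N_j$ be the number of ordered representations of $28$ as a sum of $j$ squares
of positive integers. It vanishes for $j\le3$, and the binomial theorem gives
$r_\alpha(28)=\sum_j2^jN_j\binom\alpha j$. With $\alpha=3+\eps$ this becomes
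$r_\alpha(28)=\binom\alpha4Q(\eps)$, where
\begin{equation}\label{Q}
Q(\eps)=\sum_{j=4}^{28}t_j\prod_{m=1}^{j-4}\Big(1-\frac\eps m\Big),\qquad
t_j=\frac{(-2)^jN_j}{\binom j4}.
\end{equation}
For $0\le\eps\le\frac14$, the terms of $Q$ of degree at least $8$ have total
absolute value at most
\[
\Big(\frac\eps4\Big)^8\sum_j|t_j|\prod_{m=1}^{j-4}\Big(1+\frac4m\Big)
\le2^{-32}\sum_j2^jN_j<1,
\]
because $\sum_j2^jN_j<2.8\cdot10^9$ by \eqref{Nj}. The lower coefficients are
given in the last row of \eqref{horner}, and they show that
\[
Q(\eps)\le-80.9+281.8\,\eps+178.9\,\eps^2-217\,\eps^3+73.9\,\eps^5 .
\]
The right-hand side increases on $[0,\frac14]$ and is less than $-2$ at
$\eps=\frac14$. Since $\binom\alpha4>0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{below}]
By Lemmas~\ref{test}, \ref{right}, \ref{middle} and~\ref{left}, the set $\W$ does
not meet $(3,4)$. If $\alpha\in\W$, then $\alpha+1\in\W$. Hence $\W$ contains no
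non-integer below $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{five}]
We shall prove that
\begin{equation}\label{goal}
S_\alpha(n)\ge0.004\qquad(5\le\alpha\le6,\ n\in\Z).
\end{equation}
This is enough. Indeed, by \eqref{mu} and dominated convergence, $S_\alpha(n)$ is
continuous in $\alpha$ uniformly in $n$. So it stays positive on
$[5-\delta',6]$ for some $\delta'>0$, and Lemma~\ref{exact} gives the theorem in
this range. Multiplication by $\theta$ extends it to all larger $\alpha$.

Write $\alpha=5+\eps$ and
\[
g_c=T_c(\alpha,n)+2c^{-k}\psum_h1
=4c^{-k}\psum_h\cos^2\Big(\frac{\pi\alpha s(h/c)}8-\frac{\pi nh}{2c}\Big)\ge0 .
\]
Then
\begin{equation}\label{gain}
S_\alpha(n)=2-\mu(k)+\sum_{c\ge2}g_c .
\end{equation}
The function $\mu$ is decreasing and convex. From \eqref{mu} we compute
$\mu(2.5)<2.366$, $\mu(2.6)<2.097$ and $\mu(2.7)<1.906$. Therefore
\begin{equation}\label{chord}
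\mu(k)-2\le\begin{cases}0.366-1.345\,\eps&\text{if }0\le\eps\le0.2,\\
0.097-0.955(\eps-0.2)&\text{if }0.2\le\eps\le0.4.\end{cases}
\end{equation}
This proves \eqref{goal} for $\eps\ge0.31$, so assume from now on that
$0\le\eps\le0.31$.

\emph{The denominators $2$ and $4$.} By \eqref{table},
\[
g_2=2^{1-k}\Big(1+\cos\frac{\pi(\alpha-2n)}4\Big),\qquad
g_4=2\cdot4^{-k}(2+\cos v+\cos3v),\quad v=\frac{\pi(\alpha-n)}4 .
\]
If $n\equiv2,3\pmod4$, then $g_2>0.48$ and \eqref{goal} follows. In the remaining
cases $n\equiv0,1\pmod4$ we have
\begin{equation}\label{g2}
g_2\ge2^{-(3+\eps)/2}\Big(1-\sin\frac{\pi(1+\eps)}4\Big).
\end{equation}
If $4\mid n$, then $|\cos v+\cos3v|=2|\cos v\cos2v|\le\sqrt2\sin(\pi\eps/2)<0.69$.
If $n\equiv5\pmod8$, then $\cos v$ and $\cos3v$ are positive. Thus
\begin{equation}\label{g4}
g_4>0.06\qquad\text{if }n\equiv0\ (\mathrm{mod}\ 4)\text{ or }
n\equiv5\ (\mathrm{mod}\ 8).
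\end{equation}

\emph{The other denominators up to $12$, for $\alpha=5$.} Let
$C=\{3,5,6,7,8,9,10,11,12\}$, and abbreviate $T_c(5,n)$ to $T_c$. These are the
terms of the classical singular series for five squares. They are multiplicative
in the order $d$, so that
\[
T_6=T_2T_3,\qquad T_{10}=T_2T_5,\qquad T_{12}=T_4T_3.
\]
Let $\nu(d)$ be the number of solutions of $m^2\equiv n\pmod d$. Since
$w_5=w_4w_1$, formula \eqref{gauss} shows that the term of order $d=p^e$ equals
$\nu(p^e)-\nu(p^{e-1})$ times the value in \eqref{w4}. For $n\equiv0,1\pmod4$ this
gives:
\begin{itemize}
\item $T_2=-\frac14$, and $T_p=\big(\frac np\big)p^{-2}$ for odd primes $p$;
\item $T_4=-\frac18,\ \frac18,\ 0$ for $n\equiv1\ (\mathrm{mod}\ 8)$,
$n\equiv5\ (\mathrm{mod}\ 8)$, $n\equiv0\ (\mathrm{mod}\ 4)$ respectively;
\item $|T_8|\le\frac1{32}$, with $T_8=0$ for odd $n$;
\item $T_9\ge-\frac1{81}$, with $T_9=0$ unless $3\mid n$, in which case $T_3=0$.
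\end{itemize}
It follows that
\[
\sum_{c\in C}T_c\ge-\frac19\Big(\frac34+T_4\Big)-\frac3{100}-\frac1{49}
-\frac1{121}+T_8 .
\]
Let $H$ be the value of $\sum_{c\in C}g_c$ at $\alpha=5$. Since
$\sum_{c\in C}2c^{-5/2}\sum'_h1>0.4266$, we obtain
\begin{equation}\label{H}
H>\begin{cases}0.546^2&\text{if }n\equiv1\ (\mathrm{mod}\ 8),\\
0.546^2-0.046&\text{if }n\equiv0\ (\mathrm{mod}\ 4)\text{ or }
n\equiv5\ (\mathrm{mod}\ 8).\end{cases}
\end{equation}

\emph{Moving the exponent.} For $c\in C$ we have $c^{-k}\ge12^{-\eps/2}c^{-5/2}$.
In passing from $5$ to $5+\eps$, each cosine in $g_c$ changes by at most
$\pi\eps|s(h/c)|/8$. By \eqref{table},
\[
\sum_{c\in C}c^{-5/2}\psum_hs(h/c)^2<2.6,\qquad\text{and}\qquad
\frac\pi4\sqrt{2.6}<1.27.
\]
The triangle inequality for the Euclidean norm now gives
\[
\sum_{c\in C}g_c\ge12^{-\eps/2}\big(\sqrt H-1.27\,\eps\big)^2 .
\]
In the relevant range the right-hand side is an increasing function of $H$ with
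derivative at most $1$. So the loss of $0.046$ in the second case of \eqref{H} is
made up by \eqref{g4}. Together with \eqref{g2}, this shows that for all
$n\equiv0,1\pmod4$,
\[
\sum_{c\ge2}g_c\ge\Phi(\eps):=
2^{-(3+\eps)/2}\Big(1-\sin\frac{\pi(1+\eps)}4\Big)
+12^{-\eps/2}(0.546-1.27\,\eps)^2 .
\]
Both summands are products of positive, decreasing, convex functions on
$[0,0.31]$, so $\Phi$ is convex there. We have
\[
\Phi(0.1)=0.2368\ldots,\quad\Phi'(0.1)=-1.3351\ldots,\quad
\Phi(0.2)=0.1295\ldots,\quad\Phi'(0.2)=-0.8352\ldots
\]
The two tangent lines give $\Phi(\eps)\ge0.370-1.336\,\eps$ on $[0,0.2]$ and
$\Phi(\eps)\ge0.129-0.84(\eps-0.2)$ on $[0.2,0.31]$. Comparing these with
\eqref{chord} and using \eqref{gain}, we obtain \eqref{goal}.
\end{proof}

\subsection{Explicit evaluations}\label{Comp}
For Lemma~\ref{middle}, put $\omega=2\pi/3$ and $a_c=2c^{-2+\eta/2}$, and write
$T_c$ for $T_c(4-\eta,16)$. By \eqref{table} and \eqref{Tc},
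\begin{align*}
T_2&=-a_2\cos u,\qquad T_4=-a_4(\cos u+\cos3u),\qquad
T_8=-a_8(3\cos u+\cos7u),\\
T_3&=a_3\cos(2u+\omega),\qquad
T_6=-a_6\big(\cos(u+\omega)+\cos(5u-\omega)\big),\\
T_{12}&=-a_{12}\big(-\cos u+\cos(3u-\omega)+\cos(11u+\omega)\big),\\
T_{24}&=-a_{24}\big(3\cos(u+\omega)+3\cos(3u+\omega)+\cos(5u-\omega)
+\cos(23u-\omega)\big).
\end{align*}
The function $f$ is $1$ plus the sum of these seven terms. To four decimal places,
\begin{equation}\label{values}
{\small\begin{array}{c|rrrrrrr|r}
\eta&T_2&T_3&T_4&T_6&T_8&T_{12}&T_{24}&f\\ \hline
0.15&-.5230&-.1661&-.2679&.0339&-.1336&.0357&.0142&-.0069\\
0.25&-.5348&-.2023&-.2694&.0151&-.1271&.0257&.0257&-.0670\\
0.40&-.5462&-.2529&-.2538&-.0098&-.1073&-.0045&.0258&-.1487\\
0.60&-.5485&-.3073&-.1985&-.0121&-.0983&-.0126&.0462&-.1310\\
0.75&-.5391&-.3326&-.1338&.0258&-.1321&.0192&.0440&-.0487
\end{array}}
\end{equation}

For Lemma~\ref{left}, the $23$ partitions of $28$ into squares give the following
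nonzero values of $N_j$:
\begin{equation}\label{Nj}
\begin{array}{c|ccccccccc}
j&4&5&6&7&8&9&10&11&12\\
N_j&12&20&90&106&280&252&300&1320&66\\ \hline
j&13&14&16&17&19&20&22&25&28\\
N_j&1300&1092&1820&272&969&20&231&25&1
\end{array}
\end{equation}
Starting from $R_{24}=t_{28}$, define $R_{m-1}=t_{m+3}+(1-\eps/m)R_m$. Then
$R_0=Q$ by \eqref{Q}. The first eight coefficients at every sixth step, rounded to
two decimal places, are
\begin{equation}\label{horner}
{\small\begin{array}{c|rrrrrrrr}
&1&\eps&\eps^2&\eps^3&\eps^4&\eps^5&\eps^6&\eps^7\\ \hline
R_{18}&79249.00&6281.53&-68.27&-18.48&0.94&-0.02&0.00&0.00\\
R_{12}&3061.83&3357.98&637.03&13.14&-9.51&-0.05&0.11&-0.01\\
R_6&-142.27&-534.30&-186.93&21.46&19.23&-1.09&-0.86&0.12\\
R_0&-81.93&281.77&178.88&-217.19&-29.46&73.84&-6.77&-9.93
\end{array}}
\end{equation}
As a check, direct substitution in \eqref{Q} gives $Q(\frac14)=-3.74\ldots$, in
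agreement with the last row.

\end{document}
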